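\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\st}{\;\vert\;}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}

\begin{document}

\title[Choquard groundstates by the direct method]{Groundstates of Choquard
equations with a sign-changing potential by the direct method}
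\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Battaglia and Van Schaftingen on the
existence of a groundstate for the Choquard equation
\[
 -\Delta u+u=(V*|u|^p)|u|^{p-2}u \qquad\text{in }\mathbb{R}^N,
\]
with a self-interaction potential $V$ that changes sign and tends to $-\infty$
at infinity. The interaction energy is maximized directly on the unit sphere of
$H^1(\mathbb{R}^N)$, with no relaxed problem, Brezis--Lieb lemma or
concentration-compactness inequality. The argument includes the endpoint of the
admissible range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Choquard equation
\begin{equation}\label{eqChoquard}\tag{$\mathcal{C}$}
 -\Delta u+u=\bigl(V*\abs{u}^p\bigr)\abs{u}^{p-2}u\qquad\text{in }\R^N,
\end{equation}
for a dimension $N\in\N=\{1,2,\dotsc\}$, an exponent $p\ge 2$ and a measurable
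self-interaction potential $V:\R^N\to\R$. The associated \emph{energy
functional} is
\[
 \mathcal I(u)=\frac12\int_{\R^N}\bigl(\abs{\nabla u}^2+\abs{u}^2\bigr)
 -\frac1{2p}\int_{\R^N}\bigl(V*\abs{u}^p\bigr)\abs{u}^p .
\]

For \emph{Riesz potentials}, groundstates are known from the work of Lieb
\cite{Lieb} and of Moroz and Van Schaftingen \cite{MVS13}; the literature is
surveyed in \cite{MVS17}. The \emph{Newton kernels} of the line and of the
plane are of a different nature: they tend to $-\infty$ at infinity, and
$\mathcal I$ takes the value $+\infty$ on part of $H^1(\R^N)$. They have been
treated by ordinary differential equations \cite{CSV} and, in the plane, by
working in a weighted space \cite{Stubbe,CW,CCW} or by approximating the kernel
\cite{CDL}.

Battaglia and Van Schaftingen obtained a result for a general class of
potentials, in which $V^\pm=\max(\pm V,0)$ obey separate conditions.

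\begin{theorem}[{\cite[Theorem 1.1]{BVS}}]\label{theoremMain}
Let $N\in\N$ and $p\in[2,+\infty)$. Assume that $V:\R^N\to\R$ is even and that
\begin{align}
 \tag{$V_1$}\label{V1}
 &V^+\in L^q(\R^N)\text{ for some }q\in[1,+\infty)\text{ such that }
  \tfrac1p\bigl(1-\tfrac1{2q}\bigr)\ge\tfrac12-\tfrac1N,\\
 \tag{$V_2$}\label{V2}
 &L:=\sup_{\abs{x-y}\le1}\abs{V^-(x)-V^-(y)}<+\infty,\\
 \tag{$V_3$}\label{V3}
 &\int_{\R^N}\bigl(V*\abs{\varphi}^p\bigr)\abs{\varphi}^p>0
  \text{ for some }\varphi\in C^1_c(\R^N),\\
 \tag{$V_4$}\label{V4}
 &V(x)\to-\infty\text{ as }\abs{x}\to\infty.
\end{align}
Then \eqref{eqChoquard} admits a groundstate $u\in H^1(\R^N)\setminus\{0\}$,
and $\int_{\R^N}(\abs{V}*\abs{u}^p)\abs{u}^p<+\infty$.
\end{theorem}

Solutions are understood as in \cite{BVS}.

\begin{definition}\label{definitionWeak}
A \emph{weak solution} of \eqref{eqChoquard} is a function
$u\in H^1_{\mathrm{loc}}(\R^N)$ for which $(V*\abs{u}^p)\abs{u}^{p-2}u$ belongs
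to $H^{-1}_{\mathrm{loc}}(\R^N)$ and
\[
 \int_{\R^N}\bigl(\nabla u\cdot\nabla\varphi+u\varphi\bigr)
 =\int_{\R^N}\bigl(V*\abs{u}^p\bigr)\abs{u}^{p-2}u\,\varphi
\]
for all compactly supported $\varphi\in H^1(\R^N)$. A \emph{groundstate} is a
minimizer of $\mathcal I$ among the weak solutions in $H^1(\R^N)\setminus\{0\}$.
\end{definition}

The only earlier proof of Theorem~\ref{theoremMain} that we know is the
original one. It first solves the problem for the relaxed potential
$\max(V,-\lambda)$, by means of an inequality of P.-L.~Lions and a nonlocal
Brezis--Lieb identity. It then lets $\lambda\to\infty$ in a second compactness
argument, which leaves in the equation an extra term $\mu\abs{u}^{p-2}u$ that
has to be shown to vanish.

Our purpose is to show that all these steps can be omitted. We work with the
extremal problem of \cite{BVS},
\begin{equation}\label{eqDef_a}
 a:=\sup\,\Bigl\{\int_{\R^N}\bigl(V*\abs{u}^p\bigr)\abs{u}^p
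 \st u\in H^1(\R^N)\text{ and }
 \int_{\R^N}\bigl(\abs{\nabla u}^2+\abs{u}^2\bigr)=1\Bigr\},
\end{equation}
and we solve it directly. A maximizing sequence becomes compact in $L^p(\R^N)$
once each of its terms $w_n$ is centered at a point where $V^-*\abs{w_n}^p$
\emph{does not exceed its mean value}. This needs no lower bound on $w_n$, so
that vanishing does not have to be excluded beforehand. Fatou's lemma then
shows that the limit is a maximizer, and compactly supported variations of it
give the equation.

The ingredients have precedents. Compactness up to translations has been
derived from the growth of the kernel by Cingolani and Weth \cite{CW} and in
\cite[Claim 2]{BVS}, in both cases for sequences already known not to vanish.
The latter proof also contains a mean value argument, which serves there to
bound the convolution after the centers have been chosen. For interaction
energies of probability measures, tightness is obtained by
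concentration-compactness in \cite[Theorem 3.1]{SST} and, closer to what we do,
by averaging in \cite[Lemma 6]{BCH}. Removing from $V^+$ a part that is small
in $L^q(\R^N)$ is a standard device for Schr\"odinger operators
\cite[Chapter 11]{LL}. Finally, the cut-off in Lemma~\ref{lemmaTest} and the
estimate \eqref{eqChain} are taken from \cite[Section 3]{BVS}; both are proved
again below.

Section~\ref{sectionExtremal} shows that the supremum \eqref{eqDef_a} is
achieved, and Section~\ref{sectionGroundstate} turns a maximizer into a
groundstate.

\section{Extremal functions for the constrained problem}
\label{sectionExtremal}

We write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the scalar product
and the norm of $H^1(\R^N)$, and $\norm{\cdot}_t$ for the norm of $L^t(\R^N)$.
We set
\[
 s=\frac{2q}{2q-1}\qquad\text{and}\qquad r=ps .
\]
By \eqref{V1}, we have $2\le p<r<+\infty$ and $\frac1r\ge\frac12-\frac1N$.
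Hence $H^1(\R^N)$ is continuously embedded in $L^p(\R^N)\cap L^r(\R^N)$
(Sobolev) and compactly embedded in $L^p_{\mathrm{loc}}(\R^N)$ (Rellich).
Besides these embeddings, we need one case of Young's inequality
\cite[Theorem 4.2]{LL}.

\begin{proposition}[Young's inequality]\label{propositionYoung}
For $W\in L^q(\R^N)$ and $f,g\in L^s(\R^N)$,
\[
 \norm{W*f}_{2q}\le\norm{W}_q\norm{f}_s\qquad\text{and}\qquad
 \int_{\R^N}\abs{(W*f)\,g}\le\norm{W}_q\norm{f}_s\norm{g}_s .
\]
\end{proposition}

For a kernel $W$ we put
\[
 \J_W(u)=\int_{\R^N}\int_{\R^N}W(x-y)\abs{u(x)}^p\abs{u(y)}^p\dif x\dif y .
\]
The inequalities of Young and Sobolev give a constant $C=C(N,p,q)$ such that
\begin{equation}\label{eqYoungSobolev}
 \J_W(u)\le C\norm{W}_q\norm{u}^{2p}
 \qquad\text{for }0\le W\in L^q(\R^N)\text{ and }u\in H^1(\R^N).
\end{equation}
Thus $\J_V=\J_{V^+}-\J_{V^-}$ maps $H^1(\R^N)$ into $[-\infty,+\infty)$. We have
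$0<a<+\infty$ by \eqref{V3} and \eqref{eqYoungSobolev}, and by homogeneity
\begin{equation}\label{eqOptimal}
 \J_V(u)\le a\norm{u}^{2p}\qquad\text{for every }u\in H^1(\R^N).
\end{equation}

\begin{proposition}\label{propositionExtremal}
If $V$ is even and satisfies \eqref{V1}, \eqref{V3} and \eqref{V4}, then there
is $w\in H^1(\R^N)$ with $\norm{w}=1$ and $\J_V(w)=a$.
\end{proposition}

\begin{proof}
Choose $w_n\in H^1(\R^N)$ with $\norm{w_n}=1$ and $0\le\J_V(w_n)\to a$. By
\eqref{eqYoungSobolev},
\[
 \J_{V^-}(w_n)\le\J_{V^+}(w_n)\le M:=C\norm{V^+}_q .
\]
The mean value of $V^-*\abs{w_n}^p$ with respect to the measure
$\abs{w_n}^p\dif x$ equals $\J_{V^-}(w_n)/\norm{w_n}_p^p$. There is therefore a
point $z_n\in\R^N$ at which $(V^-*\abs{w_n}^p)(z_n)\le M/\norm{w_n}_p^p$. After
translating $w_n$, we may assume that $z_n=0$. Then, for every $R>0$,
\begin{equation}\label{eqTight}
 \Bigl(\inf_{\R^N\setminus B_R}V^-\Bigr)
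 \biggl(\int_{\R^N\setminus B_R}\abs{w_n}^p\biggr)^2
 \le\biggl(\int_{\R^N}V^-\abs{w_n}^p\biggr)
 \biggl(\int_{\R^N}\abs{w_n}^p\biggr)\le M .
\end{equation}
By \eqref{V4}, it follows that $\int_{\R^N\setminus B_R}\abs{w_n}^p\to0$ as
$R\to\infty$, uniformly in $n$. Together with Rellich's theorem, this yields a
subsequence, still denoted by $(w_n)_{n\in\N}$, that converges to some $w$
weakly in $H^1(\R^N)$, strongly in $L^p(\R^N)$ and almost everywhere. In
particular $\norm{w}\le1$.

Fix $k>0$. Since $V=k+(V-k)^+-(V-k)^-$, we have
\[
 \J_V(u)=k\norm{u}_p^{2p}+\J_{(V-k)^+}(u)-\J_{(V-k)^-}(u)
 \qquad\text{for }u\in H^1(\R^N).
\]
We take $u=w_n$ and let $n\to\infty$. The first term on the right converges,
the second is bounded by \eqref{eqYoungSobolev}, and Fatou's lemma on
$\R^N\times\R^N$ applies to the third. This gives
\[
 a\le k\norm{w}_p^{2p}+C\norm{(V-k)^+}_q-\J_{(V-k)^-}(w)
 \le\J_V(w)+C\norm{(V-k)^+}_q .
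\]
As $q<+\infty$, dominated convergence shows that $\norm{(V-k)^+}_q\to0$ when
$k\to\infty$. Hence, by \eqref{eqOptimal},
\[
 0<a\le\J_V(w)\le a\norm{w}^{2p}\le a,
\]
so that $\J_V(w)=a$ and $\norm{w}=1$.
\end{proof}

\begin{remark}
The argument in the arXiv version of \cite{BVS} applies Rellich's theorem in
$L^r_{\mathrm{loc}}(\R^N)$, which requires the inequality in \eqref{V1} to be
strict. The proof above uses compactness only at the exponent $p<r$, and thus
covers the case of equality as well.
\end{remark}

\section{Groundstate solutions of the Choquard equation}
\label{sectionGroundstate}

To compare the energies of solutions, we need the Nehari identity.

\begin{lemma}[Nehari identity]\label{lemmaTest}
If \eqref{V1} holds, then every weak solution $v\in H^1(\R^N)$ of
\eqref{eqChoquard} satisfies $\J_V(v)=\norm{v}^2$.
\end{lemma}

\begin{proof}
The functions $v_n(x)=(1-\abs{x}/n)^+\max\bigl(-n,\min(v(x),n)\bigr)$ are
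bounded, have compact support and converge to $v$ in $H^1(\R^N)$. Moreover,
$vv_n$ is nonnegative and increases to $v^2$. Testing the equation with $v_n$
gives
\[
 \langle v,v_n\rangle
 =\int_{\R^N}\bigl(V^+*\abs{v}^p\bigr)\abs{v}^{p-2}vv_n
 -\int_{\R^N}\bigl(V^-*\abs{v}^p\bigr)\abs{v}^{p-2}vv_n .
\]
By monotone convergence the two integrals tend to $\J_{V^+}(v)$ and
$\J_{V^-}(v)$, and the first of these limits is finite by
\eqref{eqYoungSobolev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremMain}]
Let $w$ be given by Proposition~\ref{propositionExtremal}. Since
$\J_{V^+}(w)$ and $\J_V(w)$ are finite, so is $\J_{\abs{V}}(w)$.

\begin{claim}\label{claimLocal}
One has $V\in L^q_{\mathrm{loc}}(\R^N)$ and
$\abs{V}*\abs{w}^p\in L^{2q}_{\mathrm{loc}}(\R^N)$.
\end{claim}

\begin{proofclaim}
For $V^+$, both assertions follow from \eqref{V1} and
Proposition~\ref{propositionYoung}. For $V^-$, we cut the segment from $x$ to
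$z$ into at most $\abs{x-z}+1$ pieces of length at most $1$, and obtain from
\eqref{V2}
\begin{equation}\label{eqChain}
 V^-(x)\le V^-(z)+L(\abs{x-z}+1)\qquad\text{for all }x,z\in\R^N.
\end{equation}
Hence $V^-$ is locally bounded, and
\[
 \bigl(V^-*\abs{w}^p\bigr)(x)
 \le\bigl(V^-*\abs{w}^p\bigr)(z)+L(\abs{x-z}+1)\norm{w}_p^p .
\]
Since $\J_{V^-}(w)<+\infty$ and $w\ne0$, the right-hand side is finite for some
$z$. Thus $V^-*\abs{w}^p$ is locally bounded too.
\end{proofclaim}

\begin{claim}\label{claimEquation}
If $\varphi\in H^1(\R^N)$ is supported in a compact set $K$, then
\[
 a\,\langle w,\varphi\rangle
 =\int_{\R^N}\bigl(V*\abs{w}^p\bigr)\abs{w}^{p-2}w\,\varphi .
\]
\end{claim}

\begin{proofclaim}
For $0<\abs{t}\le1$, write $\abs{w+t\varphi}^p=\abs{w}^p+th_t$. The function
$h_t$ vanishes outside $K$, and
$\abs{h_t}\le p(\abs{w}+\abs{\varphi})^p\in L^s(\R^N)$. By dominated
convergence, $h_t\to p\abs{w}^{p-2}w\varphi$ in $L^s(\R^N)$ as $t\to0$. Since
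$V$ is even,
\[
 \J_V(w+t\varphi)=\J_V(w)+2t\int_K\bigl(V*\abs{w}^p\bigr)h_t
 +t^2\int_K(V*h_t)\,h_t .
\]
All the double integrals involved converge absolutely by
Claim~\ref{claimLocal}: the exponents $2q$ and $s$ are conjugate, and
Proposition~\ref{propositionYoung} bounds the last integral by
$\norm{V}_{L^q(K-K)}\norm{h_t}_s^2$. Therefore the function
$t\mapsto a\norm{w+t\varphi}^{2p}-\J_V(w+t\varphi)$ is differentiable at $0$,
with derivative
\[
 2pa\,\langle w,\varphi\rangle
 -2p\int_{\R^N}\bigl(V*\abs{w}^p\bigr)\abs{w}^{p-2}w\,\varphi .
\]
This function vanishes at $0$ and is nonnegative by \eqref{eqOptimal}, so the
derivative is zero.
\end{proofclaim}

Let $u=a^{-1/(2p-2)}w$. By Claim~\ref{claimEquation}, $u$ satisfies the
identity of Definition~\ref{definitionWeak}. By Claim~\ref{claimLocal} and
H\"older's inequality, $(V*\abs{u}^p)\abs{u}^{p-2}u$ belongs to
$L^{r/(r-1)}_{\mathrm{loc}}(\R^N)\subset H^{-1}_{\mathrm{loc}}(\R^N)$. Thus $u$
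is a nontrivial weak solution, and $\J_{\abs{V}}(u)<+\infty$.

If $v\in H^1(\R^N)\setminus\{0\}$ is any weak solution, then
Lemma~\ref{lemmaTest} and \eqref{eqOptimal} give
$\norm{v}^2=\J_V(v)\le a\norm{v}^{2p}$, that is,
$\norm{v}^2\ge a^{-1/(p-1)}=\norm{u}^2$. Using Lemma~\ref{lemmaTest} for both
$v$ and $u$, we conclude that
\[
 \mathcal I(v)=\Bigl(\frac12-\frac1{2p}\Bigr)\norm{v}^2
 \ge\Bigl(\frac12-\frac1{2p}\Bigr)\norm{u}^2=\mathcal I(u).\qedhere
\]
\end{proof}

\begin{remark}
The assumption \eqref{V2} entered only in Claim~\ref{claimLocal}, and it can be
weakened to
\[
 V^-(x)\le L\bigl(1+V^-(y)\bigr)\qquad\text{whenever }\abs{x-y}\le1,
\]
for some constant $L$. It suffices to replace \eqref{eqChain} by
$1+V^-(x)\le(1+L)^{\abs{x-z}+1}(1+V^-(z))$. When $p\ge2$ and
$\frac1p>\frac12-\frac1N$, the conclusion of Theorem~\ref{theoremMain}
therefore also holds for $V(x)=1-\abs{x}^\beta$ with any $\beta>0$, and for
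$V(x)=2-e^{\abs{x}}$.
\end{remark}

\end{document}
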